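\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}

\title{A short proof of the ordered Ramsey bound for graphs with $m$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brada\v{c}, Morawski, Sudakov and Wigderson showed that an ordered graph with $m$ edges and no isolated vertices has ordered Ramsey number at most $e^{10^9\sqrt m(\log\log m)^{3/2}}$. We give a short proof of this theorem and of its off-diagonal form, quoting only the Erd\H{o}s--Szekeres bound. The proof alternates between two implications: large monochromatic cliques yield pairs of sets that are sparse in one color, and such pairs yield larger cliques. One more alternation lowers the factor $(\log\log m)^{3/2}$ to $(\log\log m)^{1+o(1)}$.
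\end{abstract}

\section{Introduction}

The Ramsey number $r(H)$ of a graph $H$ is the least $N$ for which a monochromatic copy of $H$ appears however the edges of $K_N$ are colored with two colors. A clique with $m$ edges has Ramsey number $2^{\Theta(\sqrt m)}$, and Erd\H{o}s~\cite{Erdos} conjectured that $r(H)\le 2^{O(\sqrt m)}$ whenever $H$ has $m$ edges and no isolated vertices. Alon, Krivelevich and Sudakov~\cite{AKS} came within a logarithmic factor in the exponent, and Sudakov~\cite{Sudakov} settled the conjecture. Very recently, Dragani\'c and Sudakov~\cite{DS} found a short proof that works for any number of colors. They showed that a graph with many cliques of order $4\Delta$ contains all graphs of maximum degree $\Delta$ that are not too large.

We are concerned with the same problem for \emph{ordered graphs}, whose vertex sets carry a linear order that copies must preserve. Write $r_<(H_1,H_2)$ for the least $N$ such that, whenever the edges of the ordered $K_N$ receive colors $1$ and $2$, some $H_i$ has a copy in color $i$, and put $r_<(H)=r_<(H,H)$. The general theory of these numbers goes back to Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK} and to Conlon, Fox, Lee and Sudakov~\cite{CFLS}; see~\cite{BG,GL} for recent work. In this setting cliques alone do not force sparse graphs. For example, a complete $k$-partite graph whose parts are intervals has many $k$-cliques but no increasing path on $k+1$ vertices.

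Brada\v{c}, Morawski, Sudakov and Wigderson~\cite{BMSW} asked whether the bound $2^{O(\sqrt m)}$ holds for ordered graphs, and they proved the following.

\begin{theorem}[\cite{BMSW}]\label{thm:main}
If an ordered graph $H$ has $m\ge 3$ edges and no isolated vertices, then
\[
r_<(H)\le e^{10^9\sqrt m(\log\log m)^{3/2}}.
\]
\end{theorem}

The condition $m\ge3$ only serves to make $\log\log m$ positive. Our purpose is to give a simpler proof of Theorem~\ref{thm:main}, and of the off-diagonal version also proved in~\cite{BMSW}. We keep two steps of the original argument, and reprove them in shorter form. These are the use of \emph{skeletons} to find a pair of sets that is sparse in one color, and a final induction that cuts $H$ in half.

Between these steps, the original proof recursively assembles a set of low density, applies the Erd\H{o}s--Szemer\'edi theorem~\cite{ESzem} to its subsets, and derives a second skeleton lemma for such sets. We replace all of this by one observation: across a sparse pair, the product of the two clique numbers nearly doubles. Working with this product also makes the argument symmetric in $H_1$ and $H_2$, so that the ratio of their sizes never enters the estimates.

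The resulting lemmas can be iterated, and a few more lines give a stronger bound, which to our knowledge is new.

\begin{theorem}\label{thm:better}
There is a constant $C$ such that, if the ordered graphs $H_1$ and $H_2$ each have $m\ge100$ edges and no isolated vertices, then
\[
r_<(H_1,H_2)\le e^{C\sqrt m\,\log\log m\,(\log\log\log m)^{3/2}}.
\]
\end{theorem}

As in~\cite{BMSW}, off-diagonal bounds carry over to tournaments, by an observation of Fox, He and Wigderson~\cite{FHW}. Order the vertices of a tournament, and color each pair according to whether its arc points forwards or backwards. Given an acyclic digraph $D$, let $H_1$ and $H_2$ be its underlying graph in a topological order and in the reverse order. A copy of $H_1$ in the forward color, or of $H_2$ in the backward color, is a copy of $D$. So our bounds also hold for the oriented Ramsey number of an acyclic digraph with $m$ edges and no isolated vertices.

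\medskip
Section~\ref{sec:main} states the off-diagonal form of Theorem~\ref{thm:main}, outlines the argument and gives the proof. Theorem~\ref{thm:better} is deduced in Section~\ref{sec:better}.

\paragraph{Notation and terminology:}
A \emph{coloring} assigns color $1$ or $2$ to each edge of a finite complete ordered graph. It is \emph{$(H_1,H_2)$-free} if neither $H_i$ has a copy in color $i$. An \emph{$i$-neighbor} of a vertex is a vertex joined to it in color $i$. For a set $X$ of vertices, $\omega_i(X)$ is the order of a largest clique of color $i$ in $X$, and
\[
\omega(X)=\sqrt{\omega_1(X)\,\omega_2(X)}.
\]
The notation $A<B$ means that all of $A$ precedes all of $B$. The \emph{size} of a graph is $\|H\|=|V(H)|+|E(H)|$. Counting the vertices lets us allow isolated ones, which arise when $H$ is cut in two. Logarithms are natural.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

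We prove the following statement. The case $H_1=H_2$, $M=m$ contains Theorem~\ref{thm:main}, and the case $M=m_1+m_2$ contains the off-diagonal theorem of~\cite{BMSW}.

\begin{theorem}\label{thm:off}
For $i=1,2$, let $H_i$ be an ordered graph with $m_i\ge1$ edges and no isolated vertices, and let $M\ge\max\{m_1,m_2,3\}$. Then
\[
r_<(H_1,H_2)\le e^{10^7(m_1m_2)^{1/4}(\log\log M)^{3/2}}.
\]
\end{theorem}

\subsection{Proof outline}

Consider a coloring with no monochromatic copy of $H$, and let $L$ be of order $\log\log m$. Suppose we find large sets $A<B$ between which one color has density $O(1/m)$. Then we can embed the left half of $H$ in $A$ and the right half in $B$, in the other color, by induction. The losses in the exponent form a geometric series. So the task is to find one such pair while losing a factor of only $e^{O(\sqrt m L^{3/2})}$. We do this with two lemmas.

The first turns cliques into sparse pairs, and comes from~\cite{BMSW}. If every moderately large set contains a monochromatic clique of order about $\lambda\sqrt m$, then we can place the vertices of $H$ of degree above $\sqrt m/\lambda$ on such a clique, leaving room between them for the other vertices. A greedy attempt to embed the other vertices must fail, and the failure exhibits a sparse pair. Treating high degrees separately is an idea of~\cite{AKS,Sudakov}. The greedy method is due to Erd\H{o}s and Hajnal~\cite{EH} and to Graham, R\"odl and Ruci\'nski~\cite{GRR}, and was adapted to ordered graphs in~\cite{CFLS}.

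The second turns sparse pairs into cliques. If color $1$ is sparse between $A$ and $B$, then almost all of a clique of color $2$ in $A$ can be joined to a clique of color $2$ in $B$. Hence $\omega_1\omega_2$ nearly doubles. This doubling is modeled on the argument of Erd\H{o}s and Hajnal~\cite{EH} for graphs with a forbidden induced subgraph, and the pigeonhole step in it is familiar from the proof of the Erd\H{o}s--Szemer\'edi theorem~\cite{ESzem}.

We start from cliques of order $\sqrt{mL}$, which the Erd\H{o}s--Szekeres bound supplies. The first lemma gives pairs of density $e^{-7L}$, at a loss of $e^{O(\sqrt{mL})}$. Then $O(L)$ doublings give cliques of order $\sqrt m\log m$. The first lemma, applied to these, gives the pair we want.

\subsection{Cliques and sparse pairs}

Until the end of Section~\ref{sec:cliques}, fix nonempty ordered graphs $H_1,H_2$, possibly with isolated vertices, and an $(H_1,H_2)$-free coloring. We measure all losses in units of
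\[
t=t(H_1,H_2)=\big(\|H_1\|\,\|H_2\|\big)^{1/4}\ge1.
\]

\begin{definition}
A pair $(A,B)$ with $A<B$ is \emph{$\eps$-sparse} if, for some color $i$, each vertex of $A$ has at most $\eps|B|$ $i$-neighbors in $B$. For $\lambda,x,y>0$, we say that
\begin{itemize}
\item \emph{$\lambda$-cliques cost $x$} if every set $X$ with $|X|\ge e^{xt}$ has $\omega(X)\ge\lambda t$;
\item \emph{$\eps$-sparse pairs cost $y$} if every set $X$ with $|X|\ge e^{yt}$ contains an $\eps$-sparse pair $(A,B)$ with $|A|,|B|\ge e^{-yt}|X|$.
\end{itemize}
\end{definition}

Both statements remain true when the cost is increased. We need one estimate for binomial coefficients. Since $1+u\le(1+u^{1/3})^3\le e^{3u^{1/3}}$ for $u\ge0$, all integers $a,b\ge0$ satisfy
\begin{equation}\label{eq:binom}
\log\binom{a+b}{a}=\sum_{r=1}^a\log\Big(1+\frac br\Big)\le 3b^{1/3}\sum_{r=1}^a r^{-1/3}\le 5a^{2/3}b^{1/3}.
\end{equation}
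The Erd\H{o}s--Szekeres bound~\cite{ESzek} says that $|X|\le\binom{\omega_1(X)+\omega_2(X)}{\omega_1(X)}$. Therefore
\begin{equation}\label{eq:ES}
\log|X|\le5\,\omega_1(X)^{2/3}\omega_2(X)^{1/3}.
\end{equation}
Multiplying this by the same inequality with the colors exchanged gives $\log|X|\le5\omega(X)$. Thus
\begin{equation}\label{eq:start}
\text{$\lambda$-cliques cost $5\lambda$, for every $\lambda>0$.}
\end{equation}

\subsection{Finding sparse pairs}

The next lemma condenses the skeleton and greedy embedding lemmas of~\cite{BMSW}.

\begin{lemma}\label{lem:pairs}
Let $z>0$. If $\lambda$-cliques cost $x$, then $e^{-z}$-sparse pairs cost $y=4x+8z/\lambda+8$.
\end{lemma}

\begin{proof}
Put $\eps=e^{-z}$, $\Delta=8t/\lambda$ and $R=\lceil e^{xt}\rceil\ge2$. As $R\le2e^{xt}$ and $t\le e^{t-1}$, we have
\begin{equation}\label{eq:y}
2t^8R^4\eps^{-\Delta}\le e^{yt}.
\end{equation}
Let $X$ be a set of $N\ge e^{yt}$ vertices. Call a vertex of $H_i$ \emph{heavy} if its degree exceeds $\Delta$, and \emph{light} otherwise. The number $k_i$ of heavy vertices is less than $2\|H_i\|/\Delta$, so $4k_1\cdot4k_2<(\lambda t)^2$. Hence every $R$-subset of $X$ contains, for some $i$, a clique of color $i$ and order $4k_i+1$.

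\medskip\noindent\emph{The heavy vertices.}
Let $U\subseteq X$ be a clique of color $i$ and order $2k$, where $k=k_i$. Its vertices divide its common $i$-neighborhood in $X$ into $2k+1$ consecutive, possibly empty, sets, which we call \emph{gaps}. A gap is \emph{large} if it has at least $N/R^4$ vertices. We claim that, for some $i$, some such $U$ has $k+1$ large gaps.

Suppose not. A clique of color $i$ and order $4k+1$ consists of a clique $U$, formed by its vertices in even positions, and one vertex from each gap of $U$. So $X$ contains at most $N^{2k}\cdot N^k(N/R^4)^{k+1}$ such cliques. Each lies in a uniformly random $R$-subset of $X$ with probability at most $(R/N)^{4k+1}$. The random subset therefore contains one of them with probability at most $R^{-3}<1/2$. This holds for both colors, which is a contradiction.

Fix $i$ and $U$ as in the claim. Choose large gaps $V_r$ and vertices $u_r\in U$ with
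\[
V_0<\{u_1\}<V_1<\dots<\{u_k\}<V_k.
\]
This is a skeleton in the sense of~\cite{BMSW}. Send the heavy vertices of $H_i$, in order, to $u_1,\dots,u_k$. Let $n=|V(H_i)|\le t^4$. By~\eqref{eq:y}, each $V_r$ has at least $n$ vertices, so it splits into $n$ consecutive blocks of at least $N/(2nR^4)$ vertices each. Assign distinct blocks of $V_r$, in order, to the light vertices that are preceded by exactly $r$ heavy ones, and write $C_v$ for the block of $v$. Any choice of images from the sets $C_v$ preserves the order and gives color $i$ to every edge with a heavy end.

\medskip\noindent\emph{The light vertices.}
Embed these from left to right. At the turn of $v$, look for a vertex $a\in C_v$ that has more than $\eps|C_w|$ $i$-neighbors in $C_w$ for every later light neighbor $w$ of $v$. Send $v$ to $a$, and replace each such $C_w$ by the set of $i$-neighbors of $a$ in it. Each set is replaced at most $\Delta$ times, so it always has at least $\eps^\Delta N/(2nR^4)$ vertices.

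As $H_i$ has no copy in color $i$, at some turn every $a\in C_v$ fails for some $w$. Then a set $A\subseteq C_v$ of at least $|C_v|/n$ vertices fails for the same $w$. The pair $(A,C_w)$ is $\eps$-sparse, and by~\eqref{eq:y} both sets have at least $\eps^\Delta N/(2n^2R^4)\ge e^{-yt}N$ vertices.
\end{proof}

\subsection{Finding larger cliques}\label{sec:cliques}

We now go in the opposite direction.

\begin{lemma}\label{lem:cliques}
Let $z\ge1$. If $e^{-7z}$-sparse pairs cost $y$, then $e^z$-cliques cost $5z(y+6)$.
\end{lemma}

\begin{proof}
Put $\lambda=e^z$ and $\eps=\lambda^{-7}$. We show by induction on $k\ge0$ that
\[
|X|\ge e^{(k+1)(y+6)t}\quad\text{implies}\quad\omega(X)\ge\min\{e^{k/3},\lambda\}\,t.
\]
The lemma is the case $k=\lceil3z\rceil$, for which $k+1\le5z$. The case $k=0$ follows from~\eqref{eq:start}.

Let $k\ge1$. We may assume that $\omega(X)<\lambda t$. Take an $\eps$-sparse pair $(A,B)$ in $X$ with $|A|,|B|\ge e^{-yt}|X|$, say sparse in color $1$. Let $S\subseteq A$ be a clique of color $2$ and order $s=\omega_2(A)$. Since $|A|\ge e^{5t}$, inequality~\eqref{eq:ES} gives $\omega_1(A)^2s\ge t^3$. Hence $s\le\omega(A)^4/t^3\le\lambda^4t$.

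On average, a vertex of $B$ has at most $\eps s$ $1$-neighbors in $S$, so at least half of the vertices of $B$ have at most $d=\lfloor2\eps s\rfloor$. By~\eqref{eq:binom} and $2\eps\le\lambda^{-6}$, the number of subsets of $S$ with at most $d$ elements is at most
\[
\binom{d+s}{d}\le e^{5(2\eps)^{2/3}s}\le e^{5t}.
\]
So there is a set $B'\subseteq B$, with $|B'|\ge\frac12e^{-5t}|B|\ge e^{k(y+6)t}$, whose vertices all have the same set $T$ of $1$-neighbors in $S$, where $|T|\le2\eps s$. All edges between $S\setminus T$ and $B'$ have color $2$. Consequently
\[
\omega_2(X)\ge(1-2\eps)\,\omega_2(A)+\omega_2(B'),\qquad\text{while}\qquad\omega_1(X)\ge\max\{\omega_1(A),\omega_1(B')\}.
\]
Both $\omega(A)$ and $\omega(B')$ are less than $\lambda t$, so by induction both are at least $e^{(k-1)/3}t$. Multiplying the two inequalities above, we obtain
\[
\omega(X)^2\ge(1-2\eps)\,\omega(A)^2+\omega(B')^2\ge(2-2e^{-7})\,e^{2(k-1)/3}t^2\ge e^{2k/3}t^2.\qedhere
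\]
\end{proof}

\begin{corollary}\label{cor:chain}
For every $L\ge1$, $e^L$-cliques cost $450L^{3/2}$ and $e^{-e^L}$-sparse pairs cost $1816L^{3/2}$.
\end{corollary}

\begin{proof}
By~\eqref{eq:start}, $\sqrt L$-cliques cost $5\sqrt L$. By Lemma~\ref{lem:pairs}, $e^{-7L}$-sparse pairs cost $20\sqrt L+56\sqrt L+8\le84\sqrt L$. By Lemma~\ref{lem:cliques}, $e^L$-cliques cost $5L(84\sqrt L+6)\le450L^{3/2}$. Now apply Lemma~\ref{lem:pairs} with $\lambda=z=e^L$.
\end{proof}

\subsection{Completing the proof}

It remains to carry out the halving induction of~\cite{BMSW}.

\begin{lemma}\label{lem:halve}
Let $K,n\ge1$. Suppose that $\frac1{2n}$-sparse pairs cost $K$ in every $(H_1,H_2)$-free coloring, for all nonempty $H_1,H_2$ of size at most $n$. Then each such coloring has fewer than $e^{12(K+1)t}$ vertices, where $t=t(H_1,H_2)$.
\end{lemma}

\begin{proof}
We use induction on $\|H_1\|+\|H_2\|$. If either graph is a single vertex, there is nothing to prove. Otherwise, suppose that an $(H_1,H_2)$-free coloring has at least $e^{12(K+1)t}$ vertices. It contains a $\frac1{2n}$-sparse pair $(A,B)$, say sparse in color $1$, with $|A|,|B|\ge2e^{11(K+1)t}$.

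Let $h=\|H_2\|\ge2$. Let $H'$ be the graph induced by the longest initial segment of $V(H_2)$ for which $\|H'\|\le h/2$, and let $H''$ be induced by the remaining vertices. Both are nonempty. Adding the first vertex of $H''$ to $H'$ gives an induced subgraph of size at least $\lfloor h/2\rfloor+1$, which shares one vertex and no edges with $H''$. Hence $\|H''\|\le\lceil h/2\rceil\le2h/3$. It follows that $t(H_1,H')$ and $t(H_1,H'')$ are at most $(2/3)^{1/4}t<\frac{11}{12}t$. Since $H_1$ has no copy in color $1$, the induction hypothesis shows that every set of at least $e^{11(K+1)t}$ vertices contains both $H'$ and $H''$ in color $2$.

Take such a copy of $H'$ in $A$. It has at most $n$ vertices, each with at most $|B|/(2n)$ $1$-neighbors in $B$. So at least half of $B$ is joined to the whole copy in color $2$, and this half contains $H''$ in color $2$. As $A<B$, the two copies together give $H_2$ in color $2$, a contradiction.
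\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
Put $n=3M$ and $L=13\log\log M\ge1$. Since $(\log3)^{12}>3$, we have $e^L\ge3\log M\ge\log(2n)$, that is, $e^{-e^L}\le\frac1{2n}$. By Corollary~\ref{cor:chain}, Lemma~\ref{lem:halve} applies with $K=1816L^{3/2}$. The given graphs have no isolated vertices, so $\|H_i\|\le3m_i\le n$ and $t\le\sqrt3\,(m_1m_2)^{1/4}$. Therefore
\[
r_<(H_1,H_2)\le\big\lceil e^{22000L^{3/2}t}\big\rceil\le e^{10^7(m_1m_2)^{1/4}(\log\log M)^{3/2}}.\qedhere
\]
\end{proof}

\section{A smaller exponent}\label{sec:better}

The proof of Corollary~\ref{cor:chain} starts from the Erd\H{o}s--Szekeres bound. We can start from the corollary itself instead.

\begin{proof}[Proof of Theorem~\ref{thm:better}]
Put $n=3m$, $L=13\log\log m$ and $\ell=\log L\ge1$. Consider any two nonempty ordered graphs and any coloring that is free of them. Corollary~\ref{cor:chain}, applied with $\ell$ in place of $L$, shows that $L$-cliques cost $450\ell^{3/2}$. By Lemma~\ref{lem:pairs}, $e^{-7L}$-sparse pairs cost $1800\ell^{3/2}+64$. By Lemma~\ref{lem:cliques}, $e^L$-cliques cost $O(L\ell^{3/2})$. By Lemma~\ref{lem:pairs} again, $e^{-e^L}$-sparse pairs cost $O(L\ell^{3/2})$. The implied constants are absolute.

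As before, $e^{-e^L}\le\frac1{2n}$, so Lemma~\ref{lem:halve} applies with $K=O(L\ell^{3/2})$. The theorem follows, because $t(H_1,H_2)\le\sqrt{3m}$ and $\ell=O(\log\log\log m)$.
\end{proof}

The remaining factor $\log\log m$ is the number of doublings in Lemma~\ref{lem:cliques}, each of which loses a factor exponential in $\sqrt m$. The argument therefore does not decide whether $r_<(H)\le2^{O(\sqrt m)}$.

\end{document}
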